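\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}

\title[$\Sigma$-invariants and cells in finite abelian covers]{$\Sigma$-invariants bound the rank, deficiency and number of cells of finite abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of type $F_m$ and let $G/N$ be an abelian quotient of torsion-free rank $n$. If the complement of $\Sigma^m(G)$ in the character sphere of $G/N$ lies in an open hemisphere, then the subgroups of finite index that contain $N$ have classifying spaces with uniformly bounded $m$-skeleta. If this complement is $k$-tame, then such a subgroup of index $v$ needs only $O(v^{1-(k-1)/n})$ cells of dimension at most $m$, and its Betti numbers in these dimensions are $O(v^{1/k})$. Already for $m=1$, neither the hemisphere condition nor the exponent $1/k$ can be improved.
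\end{abstract}

\maketitle

\section{Introduction}

A subgroup of index $v$ in a group of type $F_m$ has a classifying space with $O(v)$ cells of dimension at most $m$. The rank and deficiency gradients and their higher dimensional versions record whether $O(v)$ can be replaced by $o(v)$ along a given sequence of subgroups; see \cite{AJN}, \cite{BK}, \cite{ABFG}. Kochloukova \cite{K} found a much stronger phenomenon in the generalised Thompson groups $F_{r,\infty}$: the numbers of generators and relations needed for a subgroup of finite index are bounded independently of the subgroup. For $F=F_{2,\infty}$ she proved the same for the cells of each dimension. Zaremsky's computation of $\Sigma^m(F_{r,\infty})$ \cite{Z} extended this to all $r$.

The proofs in \cite{K} use the self-similarity and the automorphisms of $F_{r,\infty}$. Amenability does not explain the phenomenon, since $F$ is now known to be non-amenable \cite{OAI}, \cite{KL}. We show that the cause is the shape of the Bieri--Neumann--Strebel--Renz invariant alone, and that in every group this shape gives quantitative bounds for all finite abelian covers.

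Throughout, $G$ is a group of type $F_m$ with $m\geq 1$, and $N$ is a normal subgroup such that $Q=G/N$ is abelian of torsion-free rank $n\geq 1$. We write $\mathcal A$ for the set of subgroups of finite index in $G$ that contain $N$. The classes of non-zero characters $G\to\R$ vanishing on $N$ form a sphere $S(G,N)\cong S^{n-1}$, and we put
$$\Delta^m=S(G,N)\setminus\Sigma^m(G).$$
For a group $H$ let $c_m(H)$ be the least total number of cells of dimension at most $m$ in a $K(H,1)$ CW-complex. Thus $c_1(H)$ bounds the minimal number of generators $d(H)$, and $c_2(H)$ bounds the number of generators and relations of a presentation.

\medskip
{\bf Theorem A} {\it If $\Delta^m$ is contained in an open hemisphere, then $\sup_{H\in\mathcal A}c_m(H)<\infty$.}
\medskip

A subset of $S^{n-1}$ is called {\it $k$-tame} if $0$ is not a convex combination of $k$ or fewer of its points. Every set is $1$-tame, and a set is $2$-tame if it contains no pair of antipodal points. By Carath\'eodory's theorem a closed set is $(n+1)$-tame precisely when it lies in an open hemisphere. So Theorem A is the case $k=n+1$ of our main result.

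\medskip
{\bf Theorem B} {\it Suppose that $\Delta^m$ is $k$-tame, where $1\leq k\leq n+1$. Then there is a constant $\kappa$ such that
$$c_m(H)\leq \kappa\,[G:H]^{1-(k-1)/n}\quad\hbox{for all } H\in\mathcal A .$$}

There is no assumption on the structure of $N$, on the rationality or polyhedrality of $\Delta^m$, or on the shape of the lattice $H/N$. For homology we obtain an exponent that does not depend on $n$.

\medskip
{\bf Theorem C} {\it Suppose that $\Delta^m$ is $k$-tame and let $\K$ be a field. Then there is a constant $\kappa$ such that $\dim_\K H_j(H,\K)\leq\kappa\,[G:H]^{1/k}$ for all $H\in\mathcal A$ and $j\leq m$.}

\medskip
{\bf Theorem D} {\it Let $k\geq1$ and let $w_0,\ldots,w_k\in\Z^n$ be vectors with sum $0$, any $k$ of which are linearly independent. Then there are a prime $p$, a finitely generated metabelian group $G$ with a quotient $G/N=\Z^n$, and subgroups $H_s\in\mathcal A$ with index tending to infinity, such that $\Delta^1=\{w_i/|w_i| : 0\leq i\leq k\}$ and
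$$d(H_s)\geq\dim H_1(H_s,\Fp)\geq [G:H_s]^{1/k}-k .$$
Every open subset of $S^{n-1}$ that is not contained in an open hemisphere contains such a set $\Delta^1$.}
\medskip

The set in Theorem D is $k$-tame. Hence, already for $m=1$, the hemisphere condition is the weakest open condition on $\Delta^m$ that forces boundedness, and Theorem C is sharp for all $1\leq k\leq n$. Theorem B is sharp for $k=1,n,n+1$, and so in all cases when $n\leq2$. For $1<k<n$ we do not know its optimal exponent, which for $m=1$ lies between $1/k$ and $1-(k-1)/n$.

\medskip
{\bf Corollary E} {\it If $\Delta^m$ contains no antipodal points, then along every sequence in $\mathcal A$ with index tending to infinity the rank gradient, the deficiency gradient (if $m\geq 2$) and the $m$-dimensional gradient of \cite{K} are $0$. If $G$ is finitely presented and has no non-abelian free subgroup, then $d(H)=O([G:H]^{1-1/n})$ for $H\in\mathcal A$.}
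\medskip

For comparison, Wilson \cite{W} bounded $d(H/H')$ by a multiple of $[G:H]^{1/2}$ for all subgroups of finite index in a finitely presented soluble group.

\medskip
{\bf Corollary F} {\it Let $G$ be the Stein group $F_{2,3}$, the golden mean Thompson group $F_\tau$, the Lodha--Moore group $G_0$, or $F_{r,\infty}$. For every $m$, the numbers $c_m(H)$ are bounded as $H$ ranges over all subgroups of finite index in $G$.}
\medskip

The proof of Theorem B constructs a twisted self-map of the universal cover that contracts it towards the span of the shortest vectors of $H/N$. In the directions belonging to $\Sigma^m(G)$ the contraction comes from pushing cells, and in the other directions it comes from one deck transformation. The main point is to combine the two with constants that do not depend on $H$.

The pushing technique is due to Bieri and Renz \cite{BR}, \cite{Renz}, and was developed further by Bieri and Geoghegan \cite{BGe}. We also use the familiar fact, exploited by L\"uck \cite{L}, that the finite cyclic covers of a mapping torus are up to homotopy mapping tori with the same number of cells. For cyclic covers of manifolds a link between Morse numbers and Novikov homology was established by Pajitnov \cite{P}. Theorem C rests on the relation between tameness and tensor powers found by Bieri and Groves \cite{BGr}; finiteness of tensor squares was applied to virtual Betti numbers in \cite{BK2}. The groups in Theorem D are variations on Baumslag's example \cite{B}, and related groups appear in the work of Segal and Shalev \cite{SS} on subgroup growth.

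\section{Preliminaries on $\Sigma$ theory}

Let $\pi:G\to\Z^n$ be the epimorphism onto $Q$ modulo torsion. We identify $S(G,N)$ with the unit sphere $S^{n-1}\subset\R^n$, the vector $e$ corresponding to the character $\chi_e(g)=\langle e,\pi(g)\rangle$. We also regard $\pi$ and $\chi_e$ as maps on $Q$.

Let $\widetilde X$ be the universal cover of a $K(G,1)$ with one vertex and finite $m$-skeleton, and let $X$ be the $m$-skeleton of $\widetilde X$. Then $X$ is $(m-1)$-connected, its vertex set is $G$, and $G$ acts freely on the left. For a cell or a compact set $Y\subseteq X$ we write $C(Y)$ for the smallest subcomplex containing $Y$; it is finite. Let $X_{e\geq r}$ be the largest subcomplex all of whose vertices $g$ satisfy $\chi_e(g)\geq r$.

By definition, $[\chi_e]\in\Sigma^m(G)$ if there is $\delta\geq0$ such that every map $S^i\to X_{e\geq0}$ with $0\leq i\leq m-1$ extends to a map $D^{i+1}\to X_{e\geq-\delta}$. The set $\Sigma^m(G)$ is open \cite{BR}, \cite{Renz}, so $\Delta^m$ is compact. The next lemma is a uniform version of Renz's criterion.

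\begin{lemma}\label{lag}
a) For every $e\in S^{n-1}\setminus\Delta^m$ there is a $G$-equivariant cellular map $\theta:X\to X$ with $\theta(X_{e\geq r})\subseteq X_{e\geq r+1}$ for all $r$.

b) For every compact set $E\subseteq S^{n-1}\setminus\Delta^m$ there is $\lambda\geq 0$ such that, for all $e\in E$, $r\in\R$ and $0\leq i\leq m-1$, every map $S^i\to X_{e\geq r}$ extends to a map $D^{i+1}\to X_{e\geq r-\lambda}$.
\end{lemma}

\begin{proof}
Fix $e\notin\Delta^m$ and let $\delta$ be as in the definition. Every closed interval of length $1$ meets $\chi_e(G)$. After a translation, therefore, spheres of dimension at most $m-1$ in $X_{e\geq r}$ bound discs in $X_{e\geq r-\delta-1}$.

Choose $g_0$ with $\chi_e(g_0)\geq m(\delta+1)+2$ and set $\theta(g)=gg_0$ on vertices. Let $\mu(\sigma)$ be the minimum of $\chi_e$ on the vertices of $C(\sigma)$. By induction on $j$, one orbit at a time, we extend $\theta$ equivariantly and cellularly so that every $j$-cell $\sigma$ satisfies
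$$\theta(C(\sigma))\subseteq X_{e\geq\mu(\sigma)+\chi_e(g_0)-j(\delta+1)}\subseteq X_{e\geq\mu(\sigma)+2}.$$
This proves a).

Since $X$ is $(m-1)$-connected, there is an equivariant homotopy $\Theta:X^{(m-1)}\times[0,1]\to X$ from the inclusion to $\theta$. There are finitely many orbits of cells. So there is $\ell\geq1$ such that, for every cell $\sigma$, the vertices of $C(\sigma)$, $C(\theta(\sigma))$ and (if $\dim\sigma<m$) $C(\Theta(\sigma\times[0,1]))$ have $\pi$-images within $\ell$ of one another. If $e'$ is a unit vector with $|e'-e|\leq1/\ell$, then $\theta$ maps $X_{e'\geq r}$ into $X_{e'\geq r+1}$, and $\Theta$ moves its $(m-1)$-skeleton inside $X_{e'\geq r-\ell}$.

Let $\alpha:S^i\to X_{e'\geq r}$ be a map with $i\leq m-1$, which we may assume cellular. It bounds a disc in $X$, so $\theta^l\alpha$ bounds a disc in $X_{e'\geq r}$ for large $l$. Moreover $\alpha$ is homotopic to $\theta^l\alpha$ in $X_{e'\geq r-\ell}$. Thus $\lambda=\ell$ works on a neighbourhood of $e$, and b) follows by compactness.
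\end{proof}

\begin{lemma}\label{tame}
Suppose that $\Delta^m$ is $k$-tame. Then there are $\varepsilon\in(0,1]$ and a compact set $E\subseteq S^{n-1}\setminus\Delta^m$ with the following properties.

a) Every convex combination of at most $k$ points of $S^{n-1}\setminus E$ has norm at least $\varepsilon$.

b) If $k\geq 2$, every linear subspace $W\subseteq\R^n$ of dimension $k-1$ contains a unit vector $u$ such that $\langle e,u\rangle\leq-\varepsilon$ for all unit vectors $e\in W\setminus E$.
\end{lemma}

\begin{proof}
By compactness there is $\varepsilon\in(0,1]$ such that all convex combinations of at most $k$ points of $\Delta^m$ have norm at least $2\varepsilon$. Let $E$ be the set of unit vectors at distance at least $\varepsilon$ from every point of $\Delta^m$. Then a) holds.

For b), let $P$ be the closed convex hull of the unit vectors in $W\setminus E$. If $P$ is empty, any $u$ will do. Otherwise a) and Carath\'eodory's theorem in $W$ show that the point $w$ of $P$ nearest to $0$ has $|w|\geq\varepsilon$. Since $\langle e,w\rangle\geq|w|^2$ for $e\in P$, we can take $u=-w/|w|$.
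\end{proof}

\section{Preliminaries on $K(G,1)$ CW-complexes}

\begin{lemma}\label{stack}
If $K$ is a normal subgroup of $H$, then $c_m(H)\leq c_m(K)\,c_m(H/K)$. An abelian group $\Lambda$ generated by $d$ elements has $c_j(\Lambda)\leq(j+1)^d$ for all $j$.
\end{lemma}

\begin{proof}
Given classifying spaces for $K$ and $H/K$ with $\alpha_i$ and $\beta_i$ cells of dimension $i$, the stack construction \cite[Thm.~7.1.10]{Geo} gives one for $H$ with $\sum_i\alpha_i\beta_{j-i}$ cells of dimension $j$. The second claim follows, because a cyclic group has a classifying space with at most one cell in each dimension.
\end{proof}

In the next lemma nothing is assumed about the connectivity of $B$.

\begin{lemma}\label{torus}
Let $K=K_0\rtimes\langle s\rangle$ with $s$ of infinite order, and let $X$ be an $(m-1)$-connected free $K_0$-complex. Let $h:X\to X$ be a cellular map with $h(gx)=(s^{-1}gs)h(x)$ for $g\in K_0$. Suppose that $B$ is a $K_0$-subcomplex such that $h(B)\subseteq B$ and every compact subset of $X$ is mapped into $B$ by some power of $h$. If $B$ has $\beta$ orbits of cells, then $c_m(K)\leq2\beta$.
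\end{lemma}

\begin{proof}
Form the mapping telescope
$$T=(B\times\Z\times[0,1])\,/\,(x,i,1)\sim(h(x),i+1,0).$$
The formulas $s(x,i,\tau)=(x,i+1,\tau)$ and $g(x,i,\tau)=((s^{-i}gs^i)x,i,\tau)$, for $g\in K_0$, respect the identifications and make $T$ a free $K$-complex with $2\beta$ orbits of cells.

A map $S^j\to T$ with $0\leq j\leq m-1$ slides along the telescope to a map $\alpha$ into a single copy of $B$. In $X$ the map $\alpha$ bounds a disc, and some power $h^l$ maps this disc into $B$. Since $\alpha$ is homotopic in $T$ to $h^l\alpha$, placed $l$ levels further along, it is null-homotopic in $T$. Hence $T$ is $(m-1)$-connected. We make $T$ contractible by attaching free orbits of cells of dimension greater than $m$, and take the quotient by $K$.
\end{proof}

\section{A uniform contraction}

For a linear subspace $V\subseteq\R^n$ put $G_V=\pi^{-1}(V)$. For $g\in G$ let $\bar g$ be the orthogonal projection of $\pi(g)$ to $V^\perp$. Let $X(V,r)$ be the largest subcomplex of $X$ all of whose vertices satisfy $|\bar g|\leq r$. It is invariant under $G_V$.

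\begin{proposition}\label{contraction}
Suppose that $\Delta^m$ is $k$-tame, where $2\leq k\leq n+1$. Then there is $R>0$ with the following property. For every subspace $V\subseteq\R^n$ of codimension $k-1$ there are $t\in G\setminus G_V$ and a cellular map $f:X\to X$ such that

a) $f(gx)=(t^{-1}gt)f(x)$ for all $g\in G_V$ and $x\in X$;

b) $f(X(V,r))\subseteq X(V,r-1)$ for all $r\geq R$.
\end{proposition}

\begin{proof}
Steps 1 and 2 do not involve $V$.

\smallskip
1. {\it The constants.} Take $\varepsilon$ and $E$ from Lemma \ref{tame}, and take $\lambda$ for $E$ from Lemma \ref{lag}. Let $D\geq1$ bound $|\pi(g)-\pi(g')|$ whenever $g,g'$ are vertices of the same complex $C(\sigma)$. Put
$$b=D+1+m(\lambda+2),\qquad M=(b+\sqrt n+3)/\varepsilon,\qquad A=M+\sqrt n+b+2 .$$
Choose a finite set $Y\subset G$ such that for every unit vector $e$ some $y\in Y$ has $\chi_e(y)\geq A$.

\smallskip
2. {\it A finite list of local maps.} We assign to each cell $\sigma$ a finite set $\mathcal F(\sigma)$ of cellular maps $C(\sigma)\to X$. It will contain the inclusion and satisfy $\mathcal F(g\sigma)=g\mathcal F(\sigma)g^{-1}$. For a vertex $g$ it consists of the maps $g\mapsto g$ and $g\mapsto gy$ with $y\in Y$.

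Let $\sigma$ represent a $G$-orbit of cells of dimension $j\geq1$, and suppose that $\mathcal F$ is defined in lower dimensions. Call a map $\psi$ on the subcomplex $C(\sigma)^{(j-1)}=C(\sigma)\setminus\sigma$ {\it admissible} if $\psi|_{C(\tau)}\in\mathcal F(\tau)$ for each of its cells $\tau$. There are finitely many admissible maps. Call a cellular extension $\psi'$ of $\psi$ to $C(\sigma)$ {\it good for $e$} if for every vertex $w$ of $C(\operatorname{Im}\psi')$ there is a vertex $w'$ of $C(\operatorname{Im}\psi)$ with
\begin{equation}\label{good}
\chi_e(w)\geq\chi_e(w')-\lambda-1 .
\end{equation}
For each $e\in E$, Lemma \ref{lag} b) provides an extension satisfying (\ref{good}) with $\lambda$ in place of $\lambda+1$. Only finitely many vertices are involved, so this extension is good for all directions near $e$. By compactness, finitely many extensions of $\psi$ include a good one for every $e\in E$. Let $\mathcal F(\sigma)$ consist of these extensions, for all admissible $\psi$, together with the inclusion. Define $\mathcal F$ on the rest of the orbit by translation.

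Up to translation we have listed finitely many maps. So there is $L\geq A$ such that
\begin{equation}\label{L}
|\pi(w)-\pi(g)|\leq L
\end{equation}
whenever $\psi\in\mathcal F(\sigma)$, $g$ is a vertex of $C(\sigma)$ and $w$ is a vertex of $C(\operatorname{Im}\psi)$.

\smallskip
3. {\it The map $f$.} Now let $V$ be given, and take $u\in V^\perp$ as in Lemma \ref{tame} b). For a vertex $g$ with $\bar g\neq0$ let $e(g)=-\bar g/|\bar g|$ be the direction pointing towards $V$. Call $g$ {\it active} if $\bar g\neq0$ and $e(g)\in E$. Both notions are invariant under $G_V$.

We define a $G_V$-equivariant cellular map $\varphi:X\to X$ with $\varphi|_{C(\sigma)}\in\mathcal F(\sigma)$ for all $\sigma$, by induction on dimension and one $G_V$-orbit at a time. If $C(\sigma)$ has no active vertex, $\varphi$ is the identity on it. If $g$ is an active vertex, we put $\varphi(g)=gy$, where $y\in Y$ and $\chi_{e(g)}(y)\geq A$. If $\dim\sigma\geq1$ and $C(\sigma)$ has an active vertex, we choose one such vertex $g$ and extend $\varphi$ over $\sigma$ by a member of $\mathcal F(\sigma)$ that is good for $e(g)$.

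Choose $t\in G$ with $|\pi(t)-Mu|\leq\sqrt n$. Since $M>\sqrt n$, we have $t\notin G_V$. Define $f(x)=t^{-1}\varphi(x)$. Then a) holds.

\smallskip
4. {\it The effect of $\varphi$ far from $V$.} Let $\sigma$ be a cell and let $z$ be a vertex of $C(\sigma)$ with $|\bar z|\geq4DL$. Put $e=e(z)$. Every vertex $g$ of $C(\sigma)$ has $\bar g\neq0$ and
\begin{equation}\label{close}
|e(g)-e|\leq 2D/|\bar z|\leq1/(2L).
\end{equation}
Let $A_\sigma=A$ if all vertices of $C(\sigma)$ are active, and $A_\sigma=0$ otherwise. We claim that for every $j$-cell $\tau$ of $C(\sigma)$, every vertex $w$ of $C(\varphi(C(\tau)))$ satisfies
\begin{equation}\label{claim}
\chi_e(w)\geq\chi_e(z)+A_\sigma-D-1-j(\lambda+2).
\end{equation}
If $C(\tau)$ has no active vertex, then $A_\sigma=0$ and $w$ is a vertex of $C(\sigma)$, so (\ref{claim}) is clear. If $\tau=g$ is an active vertex, then $w=gy$ with $|\pi(y)|\leq L$, and (\ref{close}) gives $\chi_e(y)\geq A-1/2$. In the remaining case, (\ref{good}) holds in a direction $e(g)$ with $g$ a vertex of $C(\tau)$, for a vertex $w'$ coming from a cell of smaller dimension. By (\ref{L}) we have $|\pi(w)-\pi(w')|\leq2L$, so (\ref{close}) gives $\chi_e(w)\geq\chi_e(w')-\lambda-2$. The claim follows by induction on $j$. In particular,
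\begin{equation}\label{push}
\chi_e(w)-\chi_e(z)\geq A_\sigma-b\quad\hbox{for all vertices $w$ of }C(\varphi(C(\sigma))).
\end{equation}

\smallskip
5. {\it The effect of $f$.} Keep the notation of step 4. If all vertices of $C(\sigma)$ are active, then
$$A_\sigma-b-\chi_e(t)\geq A-b-M-\sqrt n=2 .$$
Otherwise some vertex $g$ of $C(\sigma)$ has $e(g)\notin E$, so $\langle e(g),u\rangle\leq-\varepsilon$. Then (\ref{close}) and $L\geq M$ give
$$A_\sigma-b-\chi_e(t)\geq-b+\varepsilon M-M/(2L)-\sqrt n\geq2 .$$
In both cases (\ref{push}) shows that every vertex $w$ of $C(f(C(\sigma)))$ satisfies $\langle e,\bar w-\bar z\rangle\geq2$.

Put $L'=L+M+\sqrt n$. For every cell $\sigma$, far from $V$ or not, the vertices $z$ of $C(\sigma)$ and $w$ of $C(f(C(\sigma)))$ satisfy $|\bar w-\bar z|\leq L'$. Let $R_0=\max\{4DL,L'^2\}$. If $|\bar z|\geq R_0$, then
$$|\bar w|^2=|\bar z|^2-2|\bar z|\langle e,\bar w-\bar z\rangle+|\bar w-\bar z|^2\leq|\bar z|^2-4|\bar z|+L'^2\leq(|\bar z|-1)^2 .$$
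If $|\bar z|<R_0$, then $|\bar w|\leq R_0+L'$. Hence b) holds with $R=R_0+L'+1$, which does not depend on $V$.
\end{proof}

\section{Proof of Theorems A and B}

For $k=1$ we take the covering space of a fixed $K(G,1)$. Assume that $2\leq k\leq n+1$ and put $l=n-k+1$. The constants $\kappa_i$ below do not depend on $H$.

Let $H\in\mathcal A$ have index $v$. The lattice $\pi(H)$ has covolume at most $v$. Let $\lambda_1\leq\cdots\leq\lambda_n$ be its successive minima, attained by linearly independent vectors $z_1,\ldots,z_n\in\pi(H)$. Minkowski's second theorem gives $\lambda_1\cdots\lambda_n\leq\kappa_1v$. Let $V$ be the span of $z_1,\ldots,z_l$. Then $\Gamma=\pi(H)\cap V$ is a lattice in $V$ and
\begin{equation}\label{covol}
\operatorname{covol}(\Gamma)\leq\lambda_1\cdots\lambda_l\leq(\kappa_1v)^{l/n}.
\end{equation}
For $l=0$ we have $V=0$ and the covolume is $1$.

Take $R$, $t$ and $f$ from Proposition \ref{contraction}, and put $B=X(V,R)$ and $K_0=H\cap G_V$. Then $N\leq K_0$ and $\pi(K_0)=\Gamma$. We count the $K_0$-orbits of cells in $B$. The unit cubes centred at the points of $\Z^n$ within distance $R$ of $V$ have disjoint interiors and lie within distance $R+\sqrt n$ of $V$. Comparing volumes in $\R^n/\Gamma$, we see that these points form at most $\kappa_2\operatorname{covol}(\Gamma)$ orbits under $\Gamma$. The map $G/K_0\to\Z^n/\Gamma$ has fibres of size at most $[\ker\pi:N]$. Each vertex of $X$ belongs to $C(\sigma)$ for the same finite number of cells $\sigma$. So $B$ has at most $\kappa_3\operatorname{covol}(\Gamma)$ orbits of cells under $K_0$.

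The subgroups $H$ and $K_0$ are normal in $G$, since they contain $G'$. The element $s=t^v$ lies in $H$, and no non-trivial power of it lies in $G_V$. Hence $K=K_0\langle s\rangle$ is a semidirect product contained in $H$. Lemma \ref{torus} applies to $h=f^v$ and $B$, and gives
$$c_m(K)\leq2\kappa_3\operatorname{covol}(\Gamma).$$
Finally, $H/K$ is a subquotient of $Q$, so it is generated by $d(Q)$ elements. By Lemma \ref{stack} and (\ref{covol}),
$$c_m(H)\leq(m+1)^{d(Q)}c_m(K)\leq\kappa_4\,\lambda_1\cdots\lambda_l\leq\kappa_5\,v^{1-(k-1)/n}.$$
This proves Theorem B. Theorem A is the case $k=n+1$. \qed

\section{Proof of Theorem C}

Fix $i\leq m$ and let $P=H_i(N,\K)$. The cellular chain group $C_i$ of $N\backslash X$ with coefficients in $\K$ is a free $\K Q$-module of finite rank, and its submodule of cycles maps onto $P$. As $\K Q$ is Noetherian, $P$ is finitely generated.

\begin{lemma}\label{unit}
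For every $e\in S^{n-1}\setminus\Delta^m$ there is $\zeta\in\K Q$, supported on $\{\chi_e>0\}$, that acts as the identity on $P$.
\end{lemma}

\begin{proof}
Let $\theta$ be as in Lemma \ref{lag} a). As a map into the contractible complex $\widetilde X$ it is equivariantly homotopic to the inclusion. So it does not change the class in $P$ of any cycle in $C_i$. After replacing $\theta$ by a power, all entries of its matrix on $C_i$ are supported on $\{\chi_e>0\}$. The same is then true of all coefficients, except the leading one, of its characteristic polynomial $\Phi$. By the Cayley--Hamilton theorem $\Phi(1)$ annihilates $P$. Take $\zeta=1-\Phi(1)$.
\end{proof}

The next lemma follows from the work of Bieri and Groves \cite{BGr}. We include a short proof.

\begin{lemma}\label{tensor}
If $\Delta^m$ is $k$-tame, then the tensor power $P^{\otimes k}$ over $\K$ is finitely generated as a $\K Q$-module under the diagonal action.
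\end{lemma}

\begin{proof}
Take $\varepsilon$ and $E$ from Lemma \ref{tame}. By Lemma \ref{unit} and compactness there are $\gamma,L>0$ such that, for every $e\in E$, some element supported on $\{q:\chi_e(q)\geq\gamma,\ |\pi(q)|\leq L\}$ acts as the identity on $P$.

The space $P^{\otimes k}$ is spanned by the tensors $q_1a_1\otimes\cdots\otimes q_ka_k$, where $q_j\in Q$ and the $a_j$ belong to a fixed finite generating set of $P$. For such an expression let $x$ be the mean of the vectors $\pi(q_j)$, and put $y_j=x-\pi(q_j)$ and $\rho=\max_j|y_j|$. Call $\sum_j|y_j|^2$ its {\it spread}.

Suppose that $\rho>0$ and let $J=\{j:|y_j|\geq\varepsilon\rho/k\}$. Since $\sum_jy_j=0$, we have $|\sum_{j\in J}y_j|<\varepsilon\rho\leq\varepsilon\sum_{j\in J}|y_j|$. By Lemma \ref{tame} a), some $j\in J$ has $e=y_j/|y_j|\in E$. Apply the corresponding element of $\K Q$ to the $j$th factor. This writes the tensor as a linear combination of tensors in which $q_j$ is replaced by $q_jq$, with $\chi_e(q)\geq\gamma$ and $|\pi(q)|\leq L$. The mean minimises the sum of squared distances, so the spread increases by at most
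$$-2\langle y_j,\pi(q)\rangle+|\pi(q)|^2\leq-2\gamma\varepsilon\rho/k+L^2 .$$
This is at most $-1$ once $\rho$ exceeds a constant $\rho_0$. Hence the tensors with $\rho\leq\rho_0$ span $P^{\otimes k}$, and they form finitely many diagonal $Q$-orbits.
\end{proof}

Let $H\in\mathcal A$ have index $v$ and put $\Lambda=H/N$. By Lemma \ref{tensor}, $P^{\otimes k}$ has a resolution by free $\K Q$-modules of finite rank. Restricting it to $\Lambda$ shows that $\dim H_b(\Lambda,P^{\otimes k})=O(v)$ for each $b$.

The group $\Lambda^k$ acts factorwise on $P^{\otimes k}$, and its quotient by the diagonal is isomorphic to $\Lambda^{k-1}$. By Lemma \ref{stack}, $c_a(\Lambda^{k-1})$ is bounded for each $a$, independently of $H$. The Lyndon--Hochschild--Serre spectral sequence therefore gives $\dim H_b(\Lambda^k,P^{\otimes k})=O(v)$ for each $b$. By the K\"unneth formula,
$$(\dim H_a(\Lambda,P))^k\leq\dim H_{ak}(\Lambda^k,P^{\otimes k})=O(v).$$
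Thus $\dim H_a(\Lambda,H_i(N,\K))=O(v^{1/k})$ for all $a,i\leq m$. The spectral sequence of $N\to H\to\Lambda$ completes the proof. \qed

\section{Proof of Theorem D}

Choose a prime $p>k$ and let
$$N=\Fp[x,(x-1)^{-1},\ldots,(x-k)^{-1}].$$
Let $z\in\Z^n$ act on $N$ as multiplication by $\mu(z)=\prod_{i=1}^k(x-i)^{\langle w_i,z\rangle}$, and put $G=N\rtimes\Z^n$. The homomorphism $\omega:\Z^n\to\Z^k$, $z\mapsto(\langle w_i,z\rangle)_{1\leq i\leq k}$, has finite cokernel, and $N$ is a cyclic $\Fp[\Z^k]$-module. Hence $N$ is finitely generated over $\Fp[\Z^n]$ and $G$ is finitely generated.

Let $S$ be the subring of $N$ generated by $\mu(\Z^n)$. It is the group ring modulo the annihilator of $N$. By the description of $\Sigma^1$ for metabelian groups \cite{BNS} and the valuation criterion of Bieri and Strebel \cite{BS}, a unit vector $e$ lies in $\Delta^1$ if and only if there is a valuation $\nu:S\to\R\cup\{\infty\}$ with $\nu(\mu(z))=\langle e,z\rangle$ for all $z$. Proper quotients of $S$ are finite, so such a valuation is finite on $S\setminus\{0\}$ and extends to $\Fp(x)$. It is therefore a positive multiple of the order function at a place of $\Fp(x)$. The order of $\mu(z)$ is $\langle w_i,z\rangle$ at $x=i$ for $1\leq i\leq k$, it is $\langle w_0,z\rangle$ at infinity, and it is $0$ elsewhere. This gives the stated $\Delta^1$.

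For $q=p^s$ let $\Lambda_s=\omega^{-1}((q-1)\Z^k)$ and $H_s=N\rtimes\Lambda_s$. Then $[G:H_s]\leq(q-1)^k$. The ring $N/(x^q-x)N$ has dimension $q-k$ over $\Fp$, and in it $(x-i)^{q-1}=1$ for $1\leq i\leq k$. So $\Lambda_s$ acts trivially on this ring, and $H_s$ maps onto its additive group. Therefore
$$\dim H_1(H_s,\Fp)\geq q-k\geq[G:H_s]^{1/k}-k .$$
The index tends to infinity because $d(H_s)$ does.

Finally, let $U\subseteq S^{n-1}$ be open and not contained in an open hemisphere. Then $U$ is not contained in a closed hemisphere, and neither is its dense subset of rational directions. Hence $0$ is a convex combination of rational directions in $U$. A minimal set of such directions has, up to scaling, exactly one linear relation. Written for integral vectors, this relation has positive rational coefficients. Rescaling the vectors gives $w_0,\ldots,w_k$ as in the statement, for some $k\geq 1$. \qed

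\medskip
{\bf Remark.} Theorem A has no converse for individual groups. Let $G=\Z[1/6]\rtimes\Z$, with the generator acting as multiplication by $2/3$, and let $N=\Z[1/6]$. Then $\Delta^1=S^0$, but every $H\in\mathcal A$ is generated by two elements.

\section{Gradients and Thompson groups}

\subsection{Proof of Corollary E}
The three gradients are the limits of $(d(H_s)-1)/[G:H_s]$, $\operatorname{def}(H_s)/[G:H_s]$ and $\chi_m(H_s)/[G:H_s]$. Here $\operatorname{def}$ is the deficiency, and $\chi_m(H)$ is the infimum of $\sum_{i\leq m}(-1)^{m-i}\alpha_i$ over all $K(H,1)$ complexes with finitely many cells $\alpha_i$ in each dimension $i\leq m$.

Write $b_i(H)$ for the rational Betti numbers. A presentation read off from a $2$-skeleton gives
$$-c_2(H)\leq\operatorname{def}(H)\leq b_1(H)\leq c_2(H).$$
The strong Morse inequalities give
$$-c_m(H)\leq\sum_{i\leq m}(-1)^{m-i}b_i(H)\leq\chi_m(H)\leq c_m(H).$$
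Also $d(H)\leq c_m(H)$. The first assertion now follows from Theorem B with $k=2$. If $G$ is finitely presented and has no non-abelian free subgroup, then $\Sigma^1(G)\cup-\Sigma^1(G)$ is the whole character sphere \cite[Thm.~C]{BNS}. So $\Delta^1$ is $2$-tame, and Theorem B with $m=1$ gives the second assertion. \qed

\subsection{Proof of Corollary F}
Each of these groups has type $F_\infty$, and every subgroup of finite index contains $G'$. For this last fact see \cite{SZ} for $F_{2,3}$, \cite{BNR} for $F_\tau$, \cite{BLR} for $G_0$ and \cite{Br} for $F_{r,\infty}$. For $m\geq2$ the complement of $\Sigma^m(G)$ consists of the classes of the non-negative combinations of two linearly independent characters. This is proved in \cite{SZ} for $F_{2,3}$, in \cite{MNS} for $F_\tau$, in \cite{Z2} and \cite{LZ} for $G_0$, and in \cite{Z} for $F_{r,\infty}$. Such an arc lies in an open hemisphere, so Theorem A applies with $N=G'$. \qed

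\end{document}
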